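\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Fp}{\mathbf{F}_{p}}
\newcommand{\CP}{\mathbf{C}P}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dual}{\sharp}
\newcommand{\cw}{\mathbf{CW}^{n}_{q}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gl}{\mathit{gl}_{1}}

\begin{document}
\title{A Torsion-Free Milnor-Moore Theorem at All Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a finite, $q$-connected CW complex of dimension at most $n$. Let $FH_{*}(\Omega X)$ be its integral loop space homology modulo torsion, with primitives $P$. In every degree $d$ we determine the least positive integer that annihilates the cokernel of $UP\rightarrow FH_{*}(\Omega X)$ for all such $X$. No prime is inverted. When $q$ is even and divides $d$, this integer is the product of the numbers $p^{\lfloor d/qp^{i}\rfloor}$ over the prime powers $p^{i}<n/q$. As a corollary, we find exactly the subrings of $\Q$ over which the torsion-free Milnor-Moore theorem holds for all such $X$.
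\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By Milnor and Moore~\cite{mm}, the rational loop space homology of a simply-connected space is the enveloping algebra of its primitives. Over a smaller ring $R\subset\Q$ one asks the same of the Hopf algebra $FH_{*}(\Omega X;R)$, where $F$ denotes the quotient by torsion. Write $P$ for its Lie algebra of primitives and $\rho(R)$ for the smallest prime that is not a unit of $R$. For $n>q\geq1$, let $\cw$ be the class of finite, $q$-connected CW complexes of dimension at most $n$. Scott~\cite{scott} proved that $UP\cong FH_{*}(\Omega X;R)$ for $X\in\cw$, provided $1/2\in R$ and $\rho(R)\geq n/q$. Halperin~\cite{halperin} had treated the case in which $H_{*}(\Omega X;R)$ is torsion-free. The purpose of this paper is to drop both hypotheses on $R$ and to measure exactly how far the conclusion can fail.

Let $m$ be the least even integer $\geq q$, and set
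\[
 N=\begin{cases} n-1 & \text{if } q\geq2,\\ n & \text{if } q=1,\end{cases}
 \qquad r=\lfloor N/m\rfloor .
\]
Call a decomposition $d=b+a_{1}j_{1}+\cdots+a_{l}j_{l}$, with $l\geq0$, \emph{admissible} if $b=0$ or $b\geq q$, and if for every $t$ the integer $a_{t}$ is even, $a_{t}\geq q$, $j_{t}\geq2$ and $a_{t}j_{t}\leq N$. Define
\[
 M(d)=\operatorname{lcm}\{\,j_{1}!\cdots j_{l}!\,\},
\]
taken over the admissible decompositions of $d$. If there are none, then $M(d)=1$. When $1/2\notin R$, the enveloping algebra takes account of the squares of odd primitives; see Section~\ref{sec:notation}.

\begin{thm}\label{thm:main}
Let $X\in\cw$ and let $R$ be any subring of $\Q$. The Hopf algebra morphism $UP\rightarrow FH_{*}(\Omega X;R)$ is injective, and its cokernel in degree $d$ is annihilated by $M(d)$.

For each $n$ and $q$ there is an $X\in\cw$ for which, over $\Z$, the cokernel has exponent exactly $M(d)$ in every degree $d$.
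\end{thm}

To make the bound explicit, put
\[
 \mu_{h}(j)=\prod_{p^{i}\leq h}p^{\lfloor j/p^{i}\rfloor},
\]
where $p$ runs over the primes and $i\geq1$. Then $M(d)$ divides $\mu_{r}(\lfloor d/m\rfloor)$, with equality when $m$ divides $d$. For simply-connected complexes of dimension $4$ or $5$, for instance, $M(d)=2^{\lfloor d/4\rfloor}$.

\begin{cor}\label{cor:iso}
The morphism $UP\rightarrow FH_{*}(\Omega X;R)$ is an isomorphism for every $X\in\cw$ if and only if
\[
 n\leq\begin{cases} q\rho(R) & \text{for $q$ even},\\
 (q+1)\rho(R) & \text{for $q\geq3$ odd},\\
 2\rho(R)-1 & \text{for $q=1$}.\end{cases}
\]
\end{cor}

\begin{proof}
The cokernel over $R$ is the integral cokernel tensored with $R$. The primes that divide some $M(d)$ are those at most $r$. The displayed condition says that $N<m\rho(R)$, that is, $r<\rho(R)$.
\end{proof}

The arguments of Halperin and Scott start from the Lie model of Anick~\cite{anick-hah} (see also~\cite{scott-hah}), which is constructed under the hypothesis $\rho(R)\geq n/q$. At smaller primes the closest earlier result is due to F\'elix, Halperin and Thomas~\cite[2.9]{fht}: if $n\leq qp^{e+1}$, then $p^{e+1}$-th powers vanish in $\tilde H^{*}(\Omega X;\Fp)$. The case $e=0$ is Anick's. Menichi~\cite{menichi}, using an idea of Lannes and Schwartz, derived this from the Eilenberg-Moore filtration, and observed that suspended projective spaces show it to be sharp. Such results give one factor of $p$ in a power of a class, whereas Theorem~\ref{thm:main} requires the best divisibility of all the powers.

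We use the same filtration, but at the level of spectra. Say that $y\in\tilde H^{a}(Z;\Z)$ has \emph{stable dimension} at most $c$ if it factors as
\[
 \Sigma^{\infty}Z\rightarrow E\rightarrow\Sigma^{a}H\Z
\]
with $E$ a finite CW spectrum of dimension at most $c$. Our source of divided powers is the following result, proved in Section~\ref{sec:stable}.

\begin{thm}\label{thm:stable}
Let $y\in H^{a}(Z;\Z)$, with $a>0$ even, have stable dimension less than $a(h+1)$. Then $\mu_{h}(j)\,y^{j}/j!$ takes integer values on $H_{aj}(Z;\Z)$ for every $j$.
\end{thm}

This suffices when $q$ is even. When $q$ is odd, the primes between $r$ and $n/q$ need a separate argument, which is postponed to Section~\ref{sec:odd}.

\begin{thm}\label{thm:odd}
Let $X\in\cw$ with $q$ odd, and let $p>r$ be a prime. Then $y^{p}$ is divisible by $p$ for every $y\in FH^{*}(\Omega X;\Z)$ of positive even degree.
\end{thm}

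Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from these two results.

\section{Review}\label{sec:review}

\subsection{Notation and Conventions}\label{sec:notation}

Coefficients are integral unless indicated, $|x|$ is the degree of $x$, and $(-)^{\dual}$ is the graded dual. Loops are Moore loops. Up to homotopy equivalence, $X\in\cw$ has one vertex and no cells of dimensions $1,\dots,q$. We write $\HH=FH_{*}(\Omega X)$, so that $\HH^{\dual}=FH^{*}(\Omega X)$, and we set $\gamma^{j}(y)=y^{j}/j!\in\HH^{\dual}\otimes\Q$.

The square of a primitive of odd degree is primitive. We define $UP$ to be the tensor algebra on $P$ modulo the usual commutator relations and the relations $x\otimes x=x^{2}$ for $|x|$ odd. The latter are redundant if $1/2\in R$.

Choose an ordered homogeneous basis $\{x_{i}\}$ of $P$. Then $UP$ is spanned by the ordered monomials $x^{\beta}$ with $\beta_{i}\leq1$ for $|x_{i}|$ odd. By the rational Milnor-Moore and Poincar\'e-Birkhoff-Witt theorems, their images form a basis of $H_{*}(\Omega X;\Q)$. Hence $UP\rightarrow FH_{*}(\Omega X;R)$ is injective with torsion cokernel, and it is obtained from the integral morphism by tensoring with $R$. \emph{From now on $R=\Z$}, and we regard $UP$ as a subring of $\HH$.

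Clearly $\mu_{h}(j)\mu_{h}(j')$ divides $\mu_{h}(j+j')$. By Legendre's formula $\mu_{h}(j)$ divides $j!$, with equality for $j\leq h$. Adding admissible decompositions gives
\begin{equation}\label{eq:super}
 M(d)M(d')\mid M(d+d')\qquad(d,d'\geq q).
\end{equation}
If $a\geq q$ is even, then also
\begin{equation}\label{eq:lower}
 \mu_{\lfloor N/a\rfloor}(j)\mid M(aj+b)\qquad(b=0\text{ or }b\geq q).
\end{equation}
To check this at a prime $p\leq N/a$, let $p^{e}$ be its largest power not exceeding $N/a$. Split $j$ into parts $p^{e}$ and one smaller remainder, and absorb a remainder equal to $1$ into $b$. In any admissible decomposition of $d$ we have $j_{t}\leq r$ and $\sum j_{t}\leq d/m$. Together with~\eqref{eq:lower}, this justifies the comparison of $M$ with $\mu_{r}$ made in the introduction.

\subsection{Chain algebras}\label{sec:chain}

Adams and Hilton~\cite{ah} construct, for $X\in\cw$, a chain algebra quasi-isomorphism $(TW,\partial)\rightarrow C_{*}(\Omega X)$. Here $W$ is finitely generated, free, and concentrated in degrees $q,\dots,n-1$. Over a field $k$, a connected free chain algebra receives a quasi-isomorphism from a \emph{minimal} one $(TV,\partial)$, in which $\partial V$ is decomposable. The space $V$ is the homology of the indecomposables of the given algebra.

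Differential $\Z$-graded $k$-algebras, with or without augmentation, form a model category in which every object is fibrant and $(TV,\partial)$ is cofibrant if $V=V_{\geq1}$~\cite{hinich}. So a zigzag starting at $(TV,\partial)$, whose backward arrows are quasi-isomorphisms, is represented up to homotopy by a morphism.

For augmented $B$, with augmentation ideal $IB$, let $\Ext_{B}$ be the cohomology algebra of the dual of the bar construction. This functor inverts quasi-isomorphisms. If $B=(TV,\partial)$ is minimal, then $\Ext_{B}=k\oplus(\Sigma V)^{\dual}$, with product dual, up to sign, to the quadratic part of $\partial$. A linear form on $V=IB/(IB)^{2}$ corresponds to the cochain that it defines on bar words of length one.

\subsection{Units}\label{sec:units}

For a connective spectrum $E$, put $\Z[E]=H\Z\wedge(\Omega^{\infty}E)_{+}$. This is an $E_{\infty}$ algebra over $H\Z$ whose homotopy ring is the Pontryagin ring of $\Omega^{\infty}E$. The functor $\Z[-]$ has a right adjoint $\gl$, with $\pi_{0}\gl B=(\pi_{0}B)^{\times}$ and $\pi_{i}\gl B=\pi_{i}B$ for $i>0$; see~\cite{abghr}. We regard a commutative chain algebra over $\Z$ as an $E_{\infty}$ algebra over $H\Z$. Groups of units in ordinary cohomology were studied by Steiner~\cite{steiner}.

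\section{Loop space homology modulo torsion}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}, assuming Theorems~\ref{thm:stable} and~\ref{thm:odd}. We first identify the lattice $(UP)^{\dual}\subset\HH^{\dual}\otimes\Q$. It is a subring containing $\HH^{\dual}$, because $UP$ is closed under the diagonal. The triangularity argument is a variant of one of Sj\"odin~\cite{sjodin}, also used in~\cite{scott}.

\begin{lem}\label{lem:lattice}
The ring $(UP)^{\dual}$ is generated by $\HH^{\dual}$ and the elements $\gamma^{j}(y)$, where $y\in\HH^{\dual}$ has positive even degree.
\end{lem}

\begin{proof}
The value of $y^{j}$ on a product of primitives is a sum over the ordered partitions of the factors into $j$ non-empty blocks. In a non-zero term every block has even degree, so permuting the blocks does not change the term. Hence $\gamma^{j}(y)\in(UP)^{\dual}$.

Since $P$ is the kernel of a map to a free module, it is a direct summand of $\HH$. Choose $y_{i}\in\HH^{\dual}$ with $\langle y_{i},x_{l}\rangle=\delta_{il}$. For multi-indices $\alpha$ as in Section~\ref{sec:notation}, set $\gamma^{\alpha}=\prod_{i}\gamma^{\alpha_{i}}(y_{i})$. The integer $\langle\gamma^{\alpha},x^{\beta}\rangle$ is zero if $\sum\beta_{i}<\sum\alpha_{i}$, and is $\pm\delta_{\alpha\beta}$ if $\sum\beta_{i}=\sum\alpha_{i}$. So in each degree the matrix of the pairing is triangular and invertible over $\Z$. The $\gamma^{\alpha}$ therefore form a basis of $(UP)^{\dual}$.
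\end{proof}

Next we estimate stable dimensions. The tower below is a form of the geometric Eilenberg-Moore filtration of Rector~\cite{rector} and Smith~\cite{smith}.

\begin{lem}\label{lem:tower}
For $a>0$, every class in $H^{a}(\Omega X)$ has stable dimension at most $\lfloor a/q\rfloor(n-1)$.
\end{lem}

\begin{proof}
We work with spectra with $\Omega X$-action. Put $I_{0}=\Sigma^{\infty}_{+}\Omega X$. Given $I_{s}$, let $Q_{s}$ be its homotopy orbit spectrum with the trivial action, and let $I_{s+1}$ be the fibre of $I_{s}\rightarrow Q_{s}$. Then $Q_{0}$ is the sphere spectrum $\Sph$, and $I_{1}\simeq\Sigma^{\infty}\Omega X$.

Taking orbits exhibits $Q_{s+1}$ as the fibre of a map $Q_{s}\rightarrow X_{+}\wedge Q_{s}$ that is a section of the projection. So $Q_{s+1}\simeq\Sigma^{-1}X\wedge Q_{s}$. Thus $Q_{s}$ is finite, with cells in dimensions $sq,\dots,s(n-1)$. Since $I_{s}$ is bounded below and $\Omega X$ is connected, $I_{s}$ and $Q_{s}$ have the same lowest homotopy group. Hence $\pi_{i}I_{s}=0$ for $i<sq$.

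Take $s=\lfloor a/q\rfloor$. Then $H^{a}(I_{s+1})=0$, so every class in $H^{a}(I_{1})$ extends over the cofibre of $I_{s+1}\rightarrow I_{1}$. That cofibre is an iterated extension of $Q_{1},\dots,Q_{s}$.
\end{proof}

\begin{lem}\label{lem:two}
If $q=1$, every class in $H^{2}(\Omega X)$ has stable dimension at most $n$.
\end{lem}

\begin{proof}
Let $\TT$ be a torus of the same rank as $\pi_{2}X$. Choose $X\rightarrow B\TT$ inducing $F\pi_{2}X\cong\pi_{2}B\TT$, and let $X'\rightarrow X$ be the associated principal bundle. Then $X'$ is simply-connected and $\pi_{2}X'$ is finite. Multiplying maps from circles gives a homotopy section of $\Omega X\rightarrow\TT$. Consequently $\Omega X\simeq\TT\times\Omega X'$, and $\TT\rightarrow X'$ is null-homotopic.

Since $H^{1}(\Omega X')=0$, we have $H^{2}(\Omega X)=H^{2}(\TT)\oplus H^{2}(\Omega X')$, and the Serre spectral sequence shows that the suspension $H^{3}(X')\rightarrow H^{2}(\Omega X')$ is onto. Classes in $H^{2}(\TT)$ factor stably through a wedge of $2$-spheres. A bound on stable dimension is preserved by sums and pull-backs, and is lowered by one under the cohomology suspension. So it suffices to show that each $x\in H^{3}(X')$ has stable dimension at most $n+1$.

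Let $E_{0}$ be the homotopy fibre product over $\Sph$ of the spectra $\Sigma^{\infty}_{+}S^{1}$, one for each circle factor of $\TT$. It is a wedge of $\Sph$ and $1$-spheres. The projections give an $\Omega X$-equivariant map $\Sigma^{\infty}_{+}\TT\rightarrow E_{0}$ whose fibre has cohomology $H^{\geq2}(\TT)$. Passing to homotopy orbits yields a fibre sequence
\[
 E'\rightarrow\Sigma^{\infty}_{+}X'\rightarrow E.
\]
Filter by the skeleta of $X$. We find that $E$ is finite, of dimension at most $n+1$. Since $H^{1}(X;H^{2}\TT)=0$, we also find that restriction to the fibre embeds $H^{3}(E')$ in $H^{3}(\TT)$. The class $x$ vanishes on $\TT$, hence on $E'$, and so it extends over $E$.
\end{proof}

\begin{prop}\label{prop:den}
If $y\in\HH^{\dual}$ has even degree $a>0$, then $M(aj)\gamma^{j}(y)\in\HH^{\dual}$ for all $j$.
\end{prop}

\begin{proof}
We may suppose that $y\neq0$, so $a\geq m$. Lift $y$ to $H^{a}(\Omega X)$. If $a<2q$, or if $q=1$ and $a=2$, the lift has stable dimension at most $N$ by Lemmas~\ref{lem:tower} and~\ref{lem:two}. The assertion then follows from Theorem~\ref{thm:stable}, with $h=\lfloor N/a\rfloor$, and~\eqref{eq:lower}.

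Otherwise $a\geq\max(2q,4)$, which implies $a\geq3m/2$. Localise at a prime $p$. If $j=\sum c_{i}p^{i}$ is the expansion in base $p$, then $\gamma^{j}(y)$ is a unit multiple of $\prod\gamma^{p^{i}}(y)^{c_{i}}$. By~\eqref{eq:super} we may therefore assume that $j=p^{i}$ with $i\geq1$. Let $\delta\geq0$ be least such that $p^{\delta}\gamma^{j}(y)\in\HH^{\dual}\otimes\Z_{(p)}$, and let $\nu$ be the $p$-adic valuation of $M(aj)$. We must show that $\delta\leq\nu$.

Let $e\geq0$ be least such that $p^{e+1}>r$. The valuation of $\mu_{r}(j)$ is
\[
 f_{e}(j)=\lfloor j/p\rfloor+\cdots+\lfloor j/p^{e}\rfloor .
\]
Since $aj-mj\geq mj/2\geq m$, formula~\eqref{eq:lower} gives $\nu\geq f_{e}(j)$. We have $\delta\leq f_{e}(j)$ in each of the following cases.
\begin{enumerate}
\item $i\leq e$. Then $f_{e}(j)$ is the valuation of $j!$.
\item $n-1<qp^{e+1}$, which always holds if $q$ is even. By Lemma~\ref{lem:tower}, Theorem~\ref{thm:stable} applies with $h=p^{e+1}-1$.
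\item $q$ is odd and $e=0$. By Theorem~\ref{thm:odd}, the operation $y\mapsto y^{p}/p$ can be iterated in $\HH^{\dual}$, so $\delta=0$.
\end{enumerate}

There remains the case in which $q$ is odd, $i>e\geq1$ and $n-1\geq qp^{e+1}$. Here
\[
 n-1\leq N<m(r+1)\leq2qp^{e+1}\leq qp^{e+2},
\]
so Theorem~\ref{thm:stable} applies with $h=p^{e+2}-1$. It gives
\[
 \delta\leq f_{e+1}(j)\leq f_{e}(j'),\qquad j'=j+j/p^{e}.
\]
If $p^{e}\geq3$, then $aj-mj'\geq mp^{i-e}(p^{e}/2-1)\geq m$, and $\nu\geq f_{e}(j')$ by~\eqref{eq:lower}.

Finally, suppose that $p^{e}=2$. Then $4\mid j$ and $\delta\leq3j/4$, so by~\eqref{eq:super} it is enough to show that $8\mid M(4a)$. Write $4a=6m+2c$, where $c=2a-3m$ is even and non-negative. Note that $2m\leq4q\leq N$. If $2c\geq q$, the decomposition $4a=2c+m\cdot2+m\cdot2+m\cdot2$ is admissible. If $2c<q$, then $2(m+c)\leq3q+1\leq N$, and $4a=m\cdot2+m\cdot2+(m+c)\cdot2$ is admissible.
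\end{proof}

For sharpness we need spaces $X_{a}\in\cw$, with classes $y_{a}\in H^{a}(\Omega X_{a})$ and $z_{j}\in H_{aj}(\Omega X_{a})$ for $aj\leq N$, such that
\begin{equation}\label{eq:sharp}
 \langle\gamma^{j_{1}+\cdots+j_{l}}(y_{a}),\,z_{j_{1}}\cdots z_{j_{l}}\rangle
 =\frac{1}{j_{1}!\cdots j_{l}!}.
\end{equation}
If $y_{a}$ is primitive, then $\sum_{j}\gamma^{j}(y_{a})$ is a ring homomorphism from homology to $\Q$. In that case~\eqref{eq:sharp} follows from $\langle y_{a}^{j},z_{j}\rangle=1$.

\begin{ex}\label{ex:susp}
Let $q\geq2$, and let $a\geq q$ be even. Let $Y$ be the $N$-skeleton of the smash product of $a/2$ copies of $\CP^{\infty}$, and let $u\in H^{a}(Y)$ be the product of the generators. For $aj\leq N$ choose $z_{j}\in H_{aj}(Y)$ with $\langle u^{j},z_{j}\rangle=1$. Put $X_{a}=\Sigma Y$. Looping the map $X_{a}\rightarrow K(\Z,a+1)$ adjoint to $u$ gives a primitive class $y_{a}$ that restricts to $u$ on $Y\subset\Omega X_{a}$. Thus~\eqref{eq:sharp} holds.
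\end{ex}

\begin{ex}\label{ex:flag}
Let $q=1$. The generating map $\CP^{r}\rightarrow\Omega SU(r+1)$ of Bott~\cite{bott} is an isomorphism on $H^{2}$. So~\eqref{eq:sharp} holds in $\Omega SU(r+1)$ for a generator of $H^{2}$ and classes $z_{1},\dots,z_{r}$. Let $Y=SU(r+1)/\TT$ be the flag manifold. The loop map $\Omega SU(r+1)\rightarrow\Omega Y\simeq\TT\times\Omega SU(r+1)$ has a left homotopy inverse, so~\eqref{eq:sharp} holds in $\Omega Y$ as well. (The ring $H_{*}(\Omega Y)$ is computed in~\cite{gt}.)

Let $X_{2}$ be the $2r$-skeleton of $Y$ in the Schubert decomposition. All cells are even, so $\Omega X_{2}\rightarrow\Omega Y$ is $2r$-connected. The classes $z_{1},\dots,z_{r}$ therefore lift, and~\eqref{eq:sharp} holds in $\Omega X_{2}$.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Injectivity and the reduction to $R=\Z$ are in Section~\ref{sec:notation}. By Lemma~\ref{lem:lattice}, Proposition~\ref{prop:den} and~\eqref{eq:super}, multiplication by $M(d)$ carries $(UP)^{\dual}$ into $\HH^{\dual}$ in degree $d$. Dually, $M(d)\HH_{d}\subset UP$.

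For the second assertion we may assume $r\geq2$, since otherwise every $M(d)$ is $1$. Then $X_{0}=S^{q+1}\vee\cdots\vee S^{2q}$ lies in $\cw$. The free group $H_{b}(\Omega X_{0})$ is non-zero for $b=0$ and for all $b\geq q$. If $q\geq2$, let $X$ be the wedge of $X_{0}$ and the spaces $X_{a}$ of Example~\ref{ex:susp} with $2a\leq N$. If $q=1$, let $X=X_{0}\vee X_{2}$, with $X_{2}$ as in Example~\ref{ex:flag}. In the latter case $M(d)$ is computed by the decompositions with every $a_{t}=2$, because $(a_{t}-2)j_{t}$ can be absorbed into $b$.

The map $\Omega X\rightarrow\Omega X_{0}\times\prod_{a>0}\Omega X_{a}$ has a homotopy section. Given an admissible decomposition of $d$, let $w$ be a basis element of $H^{b}(\Omega X_{0})$, and let $j(a)$ be the sum of the $j_{t}$ with $a_{t}=a$. By~\eqref{eq:sharp}, the class $w\prod_{a}\gamma^{j(a)}(y_{a})$ takes the value $1/(j_{1}!\cdots j_{l}!)$ on some element of $\HH_{d}$. By Lemma~\ref{lem:lattice} it is integral on $UP$. So $j_{1}!\cdots j_{l}!$ divides the exponent of the cokernel in degree $d$.
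\end{proof}

\section{Stable dimension and divided powers}\label{sec:stable}

Let $|x|=a$ be positive and even. Let $\Gamma\subset\Q[x]$ be the ring with basis $\{x^{j}/j!\}$, regarded as a commutative chain algebra with zero differential.

\begin{lem}\label{lem:exp}
There is a map $\varepsilon:\Z[\Sigma^{a}H\Z]\rightarrow\Gamma$ of $E_{\infty}$ algebras over $H\Z$ such that
\[
 \varepsilon_{*}(z)=\langle\iota^{j},z\rangle\,x^{j}/j!\qquad
 \text{for } z\in H_{aj}(K(\Z,a)),
\]
where $\iota$ is the fundamental class.
\end{lem}

\begin{proof}
The algebra $\Z[\Sigma^{a-1}H\Z]$ is represented by the normalised chains on the standard simplicial abelian group $K(\Z,a-1)$, with the shuffle product. This commutative chain algebra is $\Z$ in degree $0$ and vanishes in the other degrees below $a-1$. Truncation maps it onto the exterior algebra $\Z\oplus H_{a-1}(K(\Z,a-1))$.

Apply the bar construction $\Z\otimes^{\mathbf{L}}_{(-)}\Z$ to this map. The source becomes $\Z[\Sigma^{a}H\Z]$, since $\Z[-]$ is a left adjoint. The bar construction of the exterior algebra, with its shuffle product, is $\Gamma$. We obtain a map $\varepsilon$ that sends the homology class $z_{1}$ dual to $\iota$ to $x$. The rational Pontryagin ring of $K(\Z,a)$ is $\Q[z_{1}]$, and $\langle\iota^{j},z_{1}^{j}\rangle=j!$. The formula follows because $\varepsilon_{*}$ is multiplicative and $\Gamma$ is torsion-free.
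\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Factor $y$ through a spectrum $E$ of dimension less than $a(h+1)$. The map $E\rightarrow\Sigma^{a}H\Z$ is null on the $(a-1)$-skeleton. Collapsing that skeleton, we may assume that $E$ is connective.

The elements $x^{j}/\mu_{h}(j)$ span a subring $B\subset\Gamma$, which agrees with $\Gamma$ in degrees less than $a(h+1)$. So the cofibre of $\gl B\rightarrow\gl\Gamma$ has no homotopy in those degrees, and every map from $E$ to it is null. Therefore the composite
\[
 E\rightarrow\Sigma^{a}H\Z\rightarrow\gl\Gamma,
\]
whose second arrow is adjoint to $\varepsilon$, lifts to $\gl B$. By adjunction, the map $\Z[E]\rightarrow\Z[\Sigma^{a}H\Z]\rightarrow\Gamma$ factors through $B$.

Now $y:Z\rightarrow K(\Z,a)$ factors through $\Omega^{\infty}E$. Hence for every $z\in H_{aj}(Z)$ the element $\varepsilon_{*}y_{*}(z)=\langle y^{j},z\rangle x^{j}/j!$ lies in $B$. This is the assertion.
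\end{proof}

\section{Odd connectivity and $p$-th powers}\label{sec:odd}

It remains to prove Theorem~\ref{thm:odd}. Throughout, $q$ is odd, $m=q+1$ and $k=\Fp$. The hypothesis $p>r$ means that
\begin{equation}\label{eq:range}
 n\leq pm,\qquad\text{with } n<pm \text{ if } q=1.
\end{equation}
We shall express the $p$-th power through a chain algebra morphism into a Tate complex, and examine that morphism on generators. The use of the equivariant diagonal is Steenrod's; for its Tate form compare~\cite{ns}. Let $(TW,\partial)$ be the integral Adams-Hilton model of $X$, and set $A_{0}=TW\otimes k$.

\begin{lem}\label{lem:model}
There are a minimal algebra $A=(TV,\partial)$ over $k$, with $V$ finite-dimensional and concentrated in degrees $q,\dots,n-1$, and a morphism $\theta:A\rightarrow C_{*}(\Omega X;k)$, with the following properties.

(a) Each element of $\HH$ is represented by an integral class whose reduction modulo $p$ lies in $\theta_{*}H(A)$.

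(b) If $p=2$, then $\theta_{*}H_{2q}(A)$ consists of reductions of integral classes.
\end{lem}

\begin{proof}
For $p$ odd, take a minimal model of $A_{0}$. Let $p=2$. Then $W$ vanishes above degree $2q+1$, and $W_{2q+1}=0$ if $q=1$. The differential is linear on $W_{\leq2q}$. Write $W_{2q}=Z\oplus U$, where $Z$ consists of the cycles. Let $U'\subset W_{2q-1}$ be the smallest direct summand containing $\partial U$. Choose a splitting $W=W'\oplus U\oplus U'$ with $W'_{2q}=Z$.

We have $\partial U'=0$ and $\partial W_{2q+1}\subset Z\oplus(W_{q}\otimes W_{q})$. Moreover $W_{q}\subset W'$ if $q\geq3$. So $TW$ is the coproduct of the chain algebras $TW'$ and $T(U\oplus U')$, and the complex $U\oplus U'$ is rationally acyclic. The inclusion of $TW'$ is thus a rational quasi-isomorphism with a retraction, and induces an isomorphism on $FH$. Every element of $(TW')_{2q}$ is a cycle. Take for $A$ a minimal model of $TW'\otimes k$.
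\end{proof}

The next lemma is in the spirit of the matric description of differential torsion products by Gugenheim and May~\cite{gm}.

\begin{lem}\label{lem:rep}
Given $a>0$, there are a finite-dimensional connected graded algebra $\Lambda$, with $I\Lambda=\Lambda_{\geq q}$, and a morphism $\varphi:A_{0}\rightarrow(\Lambda,0)$ that is injective on $H_{a}$.
\end{lem}

\begin{proof}
Split the complex $A_{0}$ as $H(A_{0})\oplus C$, with $C$ contractible. Left multiplication gives a zigzag
\[
 A_{0}\rightarrow\End(A_{0})\xleftarrow{\simeq}
 \End(H(A_{0}))\times\End(C)\rightarrow\End(H(A_{0})).
\]
A morphism representing it induces on homology the regular representation of $H(A_{0})$, which is injective. Its target has zero differential. Let $\Lambda$ be its image modulo the elements of degree greater than $a$.
\end{proof}

Fix such a $\varphi$. Let $G$ be the symmetric group on $p$ letters. For an augmented differential algebra $B$ with $G$-action, let $B^{h}=k\oplus C^{*}(G;IB)$, where $C^{*}$ is the product total complex of group cochains, with the cup product. This functor preserves quasi-isomorphisms, and there are natural morphisms $B^{G}\rightarrow B^{h}\rightarrow B$. Put $L=\Lambda^{\otimes p}$. The $p$-fold diagonal of $\Omega X$ is an invariant map of monoids, and the shuffle map is equivariant and multiplicative. So we have a zigzag of augmented algebras
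\begin{equation}\label{eq:zigzag}
 A\xrightarrow{\theta}C_{*}(\Omega X;k)\rightarrow C_{*}((\Omega X)^{p};k)^{h}
 \xleftarrow{\simeq}(A_{0}^{\otimes p})^{h}\rightarrow L^{h}.
\end{equation}

Let $J$ be the free algebra on generators $e_{g}$, $g\in G$, of degree $1$, with $\partial e_{g}=1$ and with $G$ acting by translation. It is acyclic, $J_{0}=k$, and $J_{b}$ is $G$-free for $b>0$. Define
\[
 D=k\oplus\bigoplus_{t>0,\ i\in\Z}D^{i}_{t},\qquad
 D^{i}_{t}=\bigoplus_{b\geq0}C^{i+b}(G;L_{t}\otimes J_{b}).
\]
With the cup product, $D$ is a differential algebra in which $D_{t}^{i}$ has degree $t-i$. The product adds both indices, and the differential fixes $t$ and raises $i$ by one. The terms with $b=0$ give an inclusion $L^{h}\subset D$.

The complex $J_{\leq b}$ has homology only in degree $b$, where it is a $b$-th syzygy of $k$. Letting $b$ tend to infinity and shifting dimensions, we obtain
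\[
 H^{i}(D_{t})=\hat H^{i}(G;L_{t}).
\]
The inclusion of $L^{h}$ induces the usual map from ordinary to Tate cohomology.

Choose a homogeneous basis of $\Lambda$. The basis tensors not of the form $\xi^{\otimes p}$ span a $G$-submodule of $L$ that is free over a Sylow $p$-subgroup, hence projective. On $\xi^{\otimes p}$ the group acts by $\operatorname{sgn}^{|\xi|}$. Therefore $H(D_{t})=0$ unless $t=pq$ or $t\geq pm$.

Define $S\subset D$ as follows. Put $S_{0}=k$ and $S_{t}=D_{t}$ for $t\geq pm$. Let $S_{pq}$ be a graded space of cycles mapping isomorphically onto $H(D_{pq})$, and put $S_{t}=0$ for all other $t$. Since $2pq\geq pm$, this is a differential subalgebra, and its inclusion is a quasi-isomorphism. Extend~\eqref{eq:zigzag} by $L^{h}\rightarrow D\xleftarrow{\simeq}S$, and represent the result by a morphism
\[
 \Psi:A\rightarrow S.
\]
Write $\Psi^{i}$ for its component with upper index $i$.

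Let $\lambda$ be a linear form on $\Lambda_{c}$, where $c>0$ and either $c$ is even or $p=2$. Let $u\in H^{c}(\Omega X;k)$ be the class of $\lambda\varphi$. The form $\lambda^{\otimes p}$ is invariant, so it induces a map $H^{0}(S_{pc})\rightarrow\hat H^{0}(G;k)=k$. Extend this from the cycles to a linear form $\hat\lambda$ on $S^{0}_{pc}$, and by zero to the other bidegrees. Followed by $L^{h}\rightarrow L$, the zigzag~\eqref{eq:zigzag} induces $\varphi_{*}^{\otimes p}\Delta_{*}\theta_{*}$ on homology, where $\Delta$ is the $p$-fold diagonal. Evaluating on cycles gives
\begin{equation}\label{eq:power}
 \theta^{*}(u^{p})=[\hat\lambda\Psi]\in H(A^{\dual}).
\end{equation}

Set $K=\Ext_{A}=k\oplus(\Sigma V)^{\dual}$. Its augmentation ideal lies in degrees $m,\dots,pm$.

\begin{lem}\label{lem:comp}
Let $v\in V$ be homogeneous with $\Psi^{i}(v)\neq0$, and put $t=|v|+i$. Then one of the following holds:

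(a) $t\geq pm$ and $i\geq1$;

(b) $t=pq$ and $i\geq\max(1,p-2)$;

(c) $t=pq$, $i=1-p$ and $q\geq3$.

\noindent Furthermore, if $\eta$ is a linear form on $S^{1-p}_{pq}$, extended by zero to $S$, then $\eta\Psi|_{V}$ lies in $(IK)^{p}$.
\end{lem}

\begin{proof}
By~\eqref{eq:range}, $|v|\leq pm-1$, and the inequality is strict if $q=1$. So $t\geq pm$ gives (a). Otherwise $t=pq$ and $i\geq1-p$, with strict inequality if $q=1$.

Suppose that $p$ is odd. Then $S^{i}_{pq}$ is a sum of copies of
\[
 \hat H^{i}(G;\operatorname{sgn})
 =\bigl(\hat H^{i}(\Z/p;k)\otimes\operatorname{sgn}\bigr)^{\Fp^{\times}}.
\]
The group $\Fp^{\times}$ acts on $\hat H^{2c-1}$ and $\hat H^{2c}$ by the $c$-th power of a faithful character, and $\operatorname{sgn}$ is the $(p-1)/2$-th power of that character. Hence $i\equiv p-2$ or $p-1$ modulo $2p-2$. This leaves only (b) and (c).

For $p=2$ we need only exclude $i=0$. In that case $|v|=2q$, and $v$ is a cycle by minimality. By~\eqref{eq:power}, the coordinates of $\Psi^{0}(v)\in S^{0}_{2q}\cong\Lambda_{q}$ have the form $\langle u^{2},\theta_{*}[v]\rangle$ with $|u|=q$. As $q$ is odd, $u^{2}=Sq^{1}Sq^{q-1}u$ vanishes on reductions of integral classes. So $\Psi^{0}(v)=0$ by Lemma~\ref{lem:model}(b).

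For the last assertion, note that $\eta$ vanishes on boundaries and on $(IS)^{2}$. It defines a class in $\Ext_{S}\cong\Ext_{D}$, of degree $pm$ and supported in $t=pq$, whose image in $K$ is $\eta\Psi|_{V}$. The map to $K$ factors through $\Ext_{L^{h}}$. In $I(L^{h})$ the indices satisfy $t\geq q$ and $i\geq0$. So a bar word of length $s$ and total index $t=pq$ has $s\leq p$ and degree at most $pq+s$. Its degree is $pm$ only if it has $p$ letters, all in $C^{0}(G;L_{q})$. Every linear form on the finite-dimensional space $C^{0}(G;L_{q})$ is a bar cocycle, since no word with $t=q$ has degree above $q+1$. The class in $\Ext_{L^{h}}$ is therefore a sum of $p$-fold products of classes of degree $m$, and so is its image in $K$.
\end{proof}

To deal with case (c) we need a vanishing line. Choose a homogeneous basis of $IK$ adapted to the filtration by powers of $IK$, and give $V$ the dual basis. For a basis element $x$, let $\ell(x)$ be the largest $\ell$ with $x\in(IK)^{\ell}$. Note that $m\ell(x)\leq|x|$. The words $[x_{1}|\cdots|x_{s}]$ dual to the monomials of $TV$ form a basis of $A^{\dual}$. Define
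\[
 \Phi(x)=pm-|x|-m(\ell(x)-1),\qquad
 \Phi[x_{1}|\cdots|x_{s}]=\sum_{l}\Phi(x_{l}).
\]

\begin{lem}\label{lem:vanish}
A homogeneous cocycle of $A^{\dual}$ that is a combination of words with $\Phi<0$ is a coboundary.
\end{lem}

\begin{proof}
Put $\kappa=(p+1)m$. A term of the differential $\delta$ of $A^{\dual}$ replaces $j\geq2$ consecutive letters $x_{1},\dots,x_{j}$ by one letter $x$, where $\sum|x_{l}|=|x|+j-2$. This lowers $\Phi$ by
\[
 (j-1)\kappa-(j-2)-m\Bigl(\sum\ell(x_{l})-\ell(x)\Bigr).
\]
If $j=2$, then $x$ occurs in the product $x_{1}x_{2}$. So the drop is at least $\kappa$, with equality exactly for the terms of the product in the associated graded algebra $\operatorname{gr}K$. If $j\geq3$, then $m\sum\ell(x_{l})\leq pm+j-2$, and the drop is at least
\[
 \kappa+(j-2)(\kappa-2)-(p-1)m\geq\kappa+2m-2>\kappa .
\]
Thus $\delta=\delta_{0}+\delta_{1}$, where $\delta_{0}$ lowers $\Phi$ by exactly $\kappa$ and $\delta_{1}$ lowers it by more. Moreover $(A^{\dual},\delta_{0})$ is the bar construction of $\operatorname{gr}K$.

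We claim that $H(A^{\dual},\delta_{0})=\operatorname{Tor}^{\operatorname{gr}K}(k,k)$ vanishes where $\Phi<0$. The algebra $\operatorname{gr}K$ is generated by the basis elements with $\ell=1$, each of degree at least $m$. Order the monomials in these generators by degree and then lexicographically. Call a monomial \emph{normal} if it is not a linear combination of smaller ones in $\operatorname{gr}K$. A normal monomial is non-zero, so has degree at most $pm$.

Anick~\cite[Theorem 1.4]{anick-res} constructs a free resolution of $k$, compatible with degree and length, whose generators in homological degree $s$ are indexed by certain monomials, called chains. Each such chain is a product $w_{1}\cdots w_{s}$ of non-empty normal monomials, where $w_{1}$ has length one and each $w_{l}w_{l+1}$ becomes normal when its last letter is deleted. Hence
\[
 |w_{l}|+m(\ell(w_{l+1})-1)\leq pm\quad(l<s),\qquad |w_{s}|\leq pm.
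\]
Adding these inequalities gives $spm-\sum|w_{l}|-m(\sum\ell(w_{l})-s)\geq0$. This proves the claim.

Now let $f$ be a cocycle as in the statement. Its component of greatest $\Phi$ is a $\delta_{0}$-cocycle, so it equals $\delta_{0}g$ for some $g$ homogeneous with respect to $\Phi$. The cocycle $f-\delta g$ involves only smaller values of $\Phi$. Since $A^{\dual}$ has finite type, repeating this step eventually gives zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Let $a=|y|$, and let $u\in H^{a}(\Omega X;k)$ be the reduction of a lift of $y$. By Lemma~\ref{lem:model}(a), it suffices to show that $\theta^{*}(u^{p})=0$. Choose $\varphi$ as in Lemma~\ref{lem:rep} for this $a$. Then $u=[\lambda\varphi]$ for some $\lambda$, and by~\eqref{eq:power} the class $\theta^{*}(u^{p})$ is represented by $\hat\lambda\Psi$.

Suppose that $\hat\lambda\Psi$ is non-zero on a monomial $v_{1}\cdots v_{s}$ in the basis of $V$. Since $\hat\lambda$ is supported in upper index $0$, there are integers $i_{l}$ with
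\[
 i_{1}+\cdots+i_{s}=0,\qquad\Psi^{i_{l}}(v_{l})\neq0\ \text{ for all } l.
\]
If $q=1$, Lemma~\ref{lem:comp} makes every $i_{l}$ positive. This is impossible, so $\hat\lambda\Psi=0$.

Let $q\geq3$, so that $m\geq4$. Suppose that $\Psi^{i}(v)\neq0$ for a basis element $v$ with dual $x$. With $t=|v|+i$ we have
\[
 \Phi(x)=pm-t+i-1-m(\ell(x)-1).
\]
In case (a) of Lemma~\ref{lem:comp} this is at most $i-1$. In case (b) it is at most $p-1+i\leq3i$. In case (c), the last assertion of that lemma gives $\ell(x)\geq p$, so $\Phi(x)\leq-m(p-1)\leq4i$. As $i$ is positive in the first two cases and negative in the third, we always have $\Phi(x)<\frac{7}{2}i$.

Summing over the letters, we see that $\hat\lambda\Psi$ is a combination of words with $\Phi<0$. By Lemma~\ref{lem:vanish} it is a coboundary.
\end{proof}

\end{document}
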